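\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathrm{Pr}\left[#1\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Expansive Multisets: A Short Proof of the Counting Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_k=h(k)k^{\al-1}\rho^{-k}$ with $h$ slowly varying, $\al>0$ and $0<\rho<1$. The coefficient of $x^ny^N$ in $\prod_{k\ge1}(1-x^ky)^{-c_k}$ counts multisets of size $n$ with $N$ components. Panagiotou and Ramzews found its asymptotic value on both sides of a phase transition in $N$. We give a short proof of their result under the same hypotheses. The transition is located by a monotonicity argument. The formulas on both sides then follow from one univariate local limit theorem, which we prove with the Hausdorff--Young inequality.
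\end{abstract}

{\small\tableofcontents}

\section{Introduction and Main Results}

\paragraph{Multisets}
Suppose that a combinatorial class has $c_k$ objects of size $k$, and let $C(x)=\sum_{k\ge1}c_kx^k$. Write $g_{n,N}$ for the number of multisets that consist of $N$ such objects and have total size $n$. Then, see~\cite{FS},
\begin{equation}\label{eq:G}
G(x,y):=\sum_{n,N\ge0}g_{n,N}x^ny^N=\prod_{k\ge1}(1-x^ky)^{-c_k}=\exp\bigg\{\sum_{j\ge1}\frac{C(x^j)}{j}y^j\bigg\}.
\end{equation}
For non-negative real $c_k$ we take this as the definition of $g_{n,N}$. The choice $c_k=1$ gives integer partitions, whose asymptotic enumeration goes back to Hardy and Ramanujan~\cite{HR}. Granovsky and Stark~\cite{GS} determined the total number $[x^n]G(x,1)$ for the much wider family of expansive sequences defined below.

Prescribing $N$ as well makes the problem harder. It was studied by Knessl and Keller~\cite{KK} for integer partitions, and by Stark~\cite{Stark} for polynomially growing $c_k$ in a range of $N$. Panagiotou and Ramzews treated subexponential sequences in~\cite{PRsub} and exponentially growing expansive sequences in~\cite{PR}. Their later work~\cite{PRcluster} streamlines the univariate theory, but draws on~\cite{PR} for the bivariate coefficients.

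\paragraph{Our Contribution}
We give a new proof of the main result of~\cite{PR}, for all sequences $(c_k)$ and all ranges of $N$ covered there. The original argument, which is the only earlier one we know of, is a long analysis of a bivariate Boltzmann sampler. The present one takes a few pages. Apart from elementary analysis and probability, it uses two textbook facts on slowly varying functions and the Hausdorff--Young inequality.

\subsection{Main Results}

We keep the notation of~\cite{PR}. Throughout, $C$ is \emph{expansive}, meaning that
\begin{equation}\label{eq:c}
c_k=h(k)\cdot k^{\al-1}\cdot\rho^{-k},\qquad \al>0,\quad 0<\rho<1,
\end{equation}
with $h:[1,\infty)\to[0,\infty)$ continuous, eventually positive and slowly varying. Let $m$ be the first index with $c_m>0$, put $C_{>m}(x):=x^{-m}C(x)-c_m$, and define
\[
G^{\ge2}(x,y):=\exp\bigg\{\sum_{j\ge2}\frac{C(x^j)}{j}y^j\bigg\},\qquad
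G^{\ge2}_{>m}(x,y):=\exp\bigg\{\sum_{j\ge2}\frac{C_{>m}(x^j)}{j}y^j\bigg\}.
\]
The univariate formula of~\cite{GS}, in the form given in~\cite{PR}, will come as a by-product.

\begin{theorem}\label{thm:uni}
Define $z_n$ by $z_nC'(z_n)=n$. As $n\to\infty$ we have $z_n\to\rho$ and
\[
[x^n]G(x,1)\sim G^{\ge2}(\rho,1)\cdot\frac{\exp\{C(z_n)\}}{\sqrt{2\pi z_n^2C''(z_n)}}\cdot z_n^{-n}.
\]
\end{theorem}

The bivariate formulas involve the saddle-point equations
\begin{equation}\label{eq:saddle}
xyC'(x)+mc_m\frac{x^my}{1-x^my}=n,\qquad yC(x)+c_m\frac{x^my}{1-x^my}=N,\qquad 0<x<\rho,\quad 0<x^my<1,
\end{equation}
and the position of the phase transition involves the equation
\begin{equation}\label{eq:u}
u\cdot h(u)^{1/(\al+1)}=v^{1/(\al+1)},\qquad 1\le u\le v.
\end{equation}

\begin{lemma}\label{lem:exist}
\emph{(i)} If $N\ge1$ and $n>mN$, then~\eqref{eq:saddle} has exactly one solution.

\emph{(ii)} For large $v$, equation~\eqref{eq:u} has a solution $u_v$. Any two choices of $u_v$ are asymptotically equal as $v\to\infty$, and $g(v):=v^{1/(\al+1)}/u_v$ satisfies $g(\lambda v)\sim g(v)$ for every $\lambda>0$.
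\end{lemma}

Fix any choice of $u_v$ and set
\[
N_v^*:=C_0\cdot g(v)\cdot v^{\al/(\al+1)}=C_0\frac{v}{u_v},\qquad C_0:=\al^{-1}\big(\rho^{-m}\Gamma(\al+1)\big)^{1/(\al+1)}.
\]
We consider integers $N_n=\lambda_nN_n^*$ such that $N_n\to\infty$ and $n-mN_n\to\infty$, and we write $(x_n,y_n)$ for the solution of~\eqref{eq:saddle} with $N=N_n$. The two sides of the transition are
\[
(I):\ \limsup_{n\to\infty}\lambda_n<1\qquad\text{and}\qquad (II):\ \liminf_{n\to\infty}\lambda_n>1.
\]
The following two theorems together form the main result of~\cite{PR}.

\begin{theorem}\label{thm:I}
In case $(I)$, as $n\to\infty$,
\begin{align}
g_{n,N_n}&\sim G^{\ge2}(\rho,y_n)\cdot\frac{\exp\{y_nC(x_n)\}}{2\pi\sqrt{N_ny_nx_n^2C''(x_n)/(\al+1)}}\cdot x_n^{-n}y_n^{-N_n}\tag{LLT-I}\label{eq:LLTI}\\
&\sim G^{\ge2}(\rho,y_n)\cdot\frac{\sqrt\al}{2\pi n}\cdot\exp\Big\{-\frac{c_m\rho^my_n}{1-\rho^my_n}\Big\}\cdot x_n^{-n}(y_n/\eul)^{-N_n}\tag{Explicit-I}\label{eq:ExpI}\\
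&\sim G^{\ge2}(\rho,y_n)\cdot\frac1{N_n!}[x^n]C(x)^{N_n}.\tag{Comb-I}\label{eq:CombI}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:II}
In case $(II)$ put
\[
a_n:=\lambda_n^{-1}\cdot\frac{g(n-mN_n)}{g(n)}\cdot\Big(\frac{n-mN_n}{n}\Big)^{\al/(\al+1)}=\frac{N^*_{n-mN_n}}{N_n}.
\]
Then $\limsup a_n<1$ and, as $n\to\infty$,
\begin{align}
g_{n,N_n}&\sim G^{\ge2}_{>m}(\rho,1)\cdot\frac{((1-a_n)N_n)^{c_m-1}}{\Gamma(c_m)}\cdot\frac{\exp\{C_{>m}(x_n)\}}{\sqrt{2\pi\rho^{-m}x_n^2C''(x_n)}}\cdot x_n^{-(n-mN_n)}\tag{LLT-II}\label{eq:LLTII}\\
&\sim G^{\ge2}_{>m}(\rho,1)\cdot\frac{((1-a_n)N_n)^{c_m-1}}{\Gamma(c_m)}\cdot[x^{n-mN_n}]\eul^{C_{>m}(x)}.\tag{Comb-II}\label{eq:CombII}
\end{align}
\end{theorem}

These statements correct those printed in~\cite{PR} at two points. First, the factor $((1-a_n)N_n)^{c_m-1}/\Gamma(c_m)$ appears there in~\eqref{eq:CombII} but not in~\eqref{eq:LLTII}. This is a misprint: by~\eqref{eq:eta} below, the two printed lines agree only when $c_m=1$, and then the factor is $1$. Second, $u_v$ is said there to be unique. This fails for
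\begin{equation}\label{eq:example}
h(t)=1+\frac{\cos(\pi t)}{\ln(t+2)},
\end{equation}
since $h(t)t^{\al+1}$ is then not eventually monotone. By Lemma~\ref{lem:exist}(ii), the choice of $u_v$ affects neither the two cases nor the asymptotic formulas.

\subsection{Notes on the Proof \& Perspective}

The proof in~\cite{PR} determines three quantities in each of the two cases: the value $G(x_n,y_n)$, the probability that a Boltzmann multiset has $N_n$ components, and the conditional probability that its size is $n$. This requires a transfer lemma for products of series that vary with $n$, tail bounds under the conditioning, a local limit theorem in a range of moderate deviations, and the summation of the resulting Gaussian terms. We avoid these steps as follows.

\begin{enumerate}
\item After $m$ is subtracted from all component sizes, \eqref{eq:saddle} becomes a single monotone equation. The phase transition can then be read off from the two inequalities in~\eqref{eq:sandwich}.

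\item In case $(I)$ we write $g_{n,N}$ as an exact sum of coefficients of powers of $C$ and pass to the limit term by term. Separating the term $j=1$ in~\eqref{eq:G} is also the starting point of~\cite{PR}. The use of dominated convergence is modelled on Schur's lemma for coefficients of products~\cite[Thm.~3.42]{Burris}.

\item In case $(II)$ we sum out the components of size $m$. The number of the other components is then needed only to first order, and a Chernoff bound provides that. This picture is suggested in~\cite{PR} as an interpretation of~\eqref{eq:CombII}. It is also the familiar treatment of the ground state of a Bose gas as a reservoir, see Chatterjee and Diaconis~\cite{CD}.

\item As a result, the local limit theorem is needed only next to the mean, together with a uniform upper bound. Fourier inversion gives both, for all $\al>0$ at once.
\end{enumerate}

Obtaining coefficients from local limit theorems is Khinchin's method; see~\cite{GS} for multisets and~\cite{FM} for large powers. The delicate point here is that the number of summands may grow arbitrarily slowly compared with their scale $L$, while their characteristic function $\phi$ need not be polynomially small in $L$ away from the origin. For example, \eqref{eq:example} with $\al=2$ gives $|\phi(\pi)|\sim1/\ln L$, so the pointwise bound of order $1/L$ used in~\cite[Sec.~4.6]{PR} needs more regularity than slow variation. We bound an integral of a power of $|\phi|$ instead.

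Both devices in that step have classical models. The Hausdorff--Young inequality plays the same role in the local limit theorem for densities~\cite{GK}. Our extraction of a geometric part from each summand is a variant of the Bernoulli part extraction of~\cite{DM}.

\subsection{Plan of the Paper}

Section~\ref{sec:prep} makes the change of variables and locates the saddle point. Section~\ref{sec:strategy} states the local limit theorem and derives the three theorems from it. The local limit theorem is proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:app} records the facts on slowly varying functions that we use.

\section{Preparations}\label{sec:prep}

From now on $z$ and $w$ are formal variables. A point $x\in(0,\rho)$ is always written as
\[
x=\rho\,\eul^{-1/L},
\]
so that $x\to\rho$ means $L\to\infty$. We also fix $s:=2+1/\al$; all that matters is that $s\ge2$ and $\al s>1$.

\subsection{Estimates for Power Series}

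Set
\[
A(z):=z^{-m}C(z)=c_m+C_{>m}(z),\qquad R(z,w):=\exp\bigg\{\sum_{j\ge2}\frac{A(z^j)}{j}w^j\bigg\},\qquad M:=n-mN.
\]
Substituting $(z,wz^{-m})$ for $(x,y)$ in~\eqref{eq:G} gives two expressions for $g_{n,N}$, one for each case:
\begin{align}
g_{n,N}&=[z^Mw^N]\ \eul^{wA(z)}R(z,w)\label{eq:splitI}\\
&=[z^Mw^N]\ (1-w)^{-c_m}\,\eul^{wC_{>m}(z)}\,G^{\ge2}_{>m}(z,w).\label{eq:splitII}
\end{align}
All factors have non-negative coefficients. Since $\rho^2<\rho$ and $C_{>m}(0)=0$, we have $C_{>m}(\rho^j)=\cO(\rho^j)$ and $A(\rho^j)=\cO(1)$ for $j\ge2$. Hence
\begin{equation}\label{eq:conv}
R(\rho,t)<\infty\quad\text{for }0\le t<1,\qquad G^{\ge2}_{>m}(\rho,t)<\infty\quad\text{for }0\le t<1/\rho.
\end{equation}

Let $D(z)=\sum_{k\ge0}d_kz^k$ stand for any of $C$, $A$ and $C_{>m}$. Then $d_k\sim\gamma c_k$, where $\gamma=1$ for $C$ and $\gamma=\rho^{-m}$ for the other two. Theorem~\ref{thm:karamata} gives, for every integer $\ell\ge0$ and as $L\to\infty$,
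\begin{equation}\label{eq:D}
x^\ell D^{(\ell)}(x)\sim\sum_{k\ge0}k^\ell d_kx^k\sim\gamma\,\Gamma(\al+\ell)\,h(L)L^{\al+\ell}.
\end{equation}
As $h(L)=L^{o(1)}$ and $\al s>1$, it follows that
\begin{equation}\label{eq:poly}
L\le D(x)^s\qquad\text{for large }L.
\end{equation}

\subsection{Existence and Properties of $N_n^*$ and $(x_n,y_n)$}\label{sec:saddle}

The map $x\mapsto xA'(x)$ is an increasing bijection from $(0,\rho)$ to $(0,\infty)$. So we may define a continuous increasing function $F$ on $(0,\infty)$ by
\[
F\big(xA'(x)\big):=A(x).
\]
The ratio $xA'(x)/A(x)$ has positive derivative by the Cauchy--Schwarz inequality, and it is $\sim\al L$ by~\eqref{eq:D}. Thus $F(v)/v$ decreases to $0$ as $v\to\infty$.

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
(i) Put $q:=x^my$. Subtracting $m$ times the second equation in~\eqref{eq:saddle} from the first turns the system into
\begin{equation}\label{eq:q}
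xA'(x)=\frac Mq,\qquad qF\Big(\frac Mq\Big)+c_m\frac q{1-q}=N.
\end{equation}
Because $F(v)/v$ decreases to $0$, the function $q\mapsto qF(M/q)$ is increasing and tends to $0$ as $q\to0$. So the left-hand side of the second equation increases continuously from $0$ to $\infty$ on $(0,1)$. This determines $q$, and the first equation then determines $x$.

(ii) With $f(t):=h(t)t^{\al+1}$, equation~\eqref{eq:u} reads $f(u)=v$. The function $f$ is continuous and $f(1)<v<f(v)$ for large $v$. So a solution exists, and $u_v\to\infty$ for any choice. The remaining claims follow from~\eqref{eq:inverse}, because $f(u_{\lambda v})=\lambda v\sim f(\lambda^{1/(\al+1)}u_v)$.
\end{proof}

The threshold $N_v^*$ is an approximation of $F(v)$. Indeed, if $v=xA'(x)\to\infty$, then~\eqref{eq:D} yields $f(u_v)=v\sim\rho^{-m}\Gamma(\al+1)f(L)\sim f(\al C_0L)$. Hence $u_v\sim\al C_0L$ by~\eqref{eq:inverse}, and
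\begin{equation}\label{eq:F}
F(v)\sim\frac v{\al L}\sim C_0\frac v{u_v}=N_v^*.
\end{equation}

When dealing with cases $(I)$ and $(II)$ we abbreviate
\[
N=N_n,\qquad x=x_n,\qquad y=y_n,\qquad q=x^my,\qquad \tau:=yC(x)=qA(x)=qF(M/q).
\]
Note that $L\to\infty$, since $xA'(x)\ge M\to\infty$. Both $F$ and $q\mapsto qF(M/q)$ are increasing and $q<1$, so
\begin{equation}\label{eq:sandwich}
qF(M)\le\tau\le F(M).
\end{equation}
The first inequality settles case $(I)$ and the second settles case $(II)$.

\begin{lemma}\label{lem:I}
In case $(I)$ we have $M\sim n$, $\limsup q<1$ and $\tau=N+\cO(1)$.
\end{lemma}

\begin{proof}
Eventually $N\le N_n^*=o(n)$, so $M\sim n$ and $F(M)\ge(M/n)F(n)\sim N_n^*$. Since $\tau\le N$, we get from~\eqref{eq:sandwich} that $q\le N/F(M)\le(1+o(1))\lambda_n$. Hence $\limsup q<1$, and $N-\tau=c_mq/(1-q)$ is bounded.
\end{proof}

\begin{lemma}\label{lem:II}
In case $(II)$ we have $\limsup a_n<1$, $A(x)\sim a_nN$ and $M=xA'(x)+\cO(L)$.
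\end{lemma}

\begin{proof}
By~\eqref{eq:F}, $a_nN\sim F(M)\le F(n)\sim N/\lambda_n$, which gives the first claim. By~\eqref{eq:q} and~\eqref{eq:sandwich},
\[
c_m\frac q{1-q}=N-\tau\ge N-F(M)=\Omega(N),
\]
so $1-q=\cO(1/N)$. Now~\eqref{eq:sandwich} shows that $A(x)=\tau/q\sim F(M)\sim a_nN$. Finally,
\[
xA'(x)-M=(1-q)\,xA'(x)\sim(1-q)\,\al LA(x)=\cO(L).\qedhere
\]
\end{proof}

\section{General Proof Strategy}\label{sec:strategy}

\subsection{Proof Setup: a Univariate Boltzmann Model}

Let $D\in\{C,A,C_{>m}\}$ and let $x\in(0,\rho)$ be arbitrary. Define a random variable $X$ by $\pr{X=k}=d_kx^k/D(x)$. By~\eqref{eq:D}, as $L\to\infty$,
\begin{equation}\label{eq:moments}
\mu:=\ex X=\frac{xD'(x)}{D(x)}\sim\al L,\quad \ex{X^2}\sim\al(\al+1)L^2,\quad \mathrm{Var}(X)\sim\al L^2,\quad \ex{X^3}=\cO(L^3).
\end{equation}
Let $S_p$ be the sum of $p$ independent copies of $X$, and let $P$ be an independent Poisson variable with mean $D(x)$. Comparing generating functions gives
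\begin{equation}\label{eq:coeff}
[z^k]D(z)^p=D(x)^px^{-k}\,\pr{S_p=k},\qquad [z^k]\eul^{D(z)}=\eul^{D(x)}x^{-k}\,\pr{S_P=k}.
\end{equation}

\begin{lemma}\label{lem:LLT}
Consider either of the following settings:
\begin{enumerate}
\item[(a)] $p$ is a positive integer, $W=S_p$ and $\sigma^2=\al$;
\item[(b)] $p=D(x)$, $W=S_P$ and $\sigma^2=\al(\al+1)$.
\end{enumerate}
Then $\sigma L\sqrt{2\pi p}\cdot\pr{W=k}$ is bounded uniformly over all integers $k$ and all large $L$ and $p$. It tends to $1$ if $L,p\to\infty$ and $k=p\mu+\cO(L)$.
\end{lemma}

In (a) no relation between $p$ and $L$ is assumed. We prove the lemma in Section~\ref{sec:proofs}. Setting (b) is used through the following consequence.

\begin{corollary}\label{cor:exp}
Let $Q(z)=\sum_{i\ge0}Q_iz^i$ have non-negative coefficients and $0<Q(\rho)<\infty$. If $L\to\infty$ and $k=xD'(x)+\cO(L)$, then
\[
[z^k]\,Q(z)\eul^{D(z)}\sim Q(\rho)\cdot\frac{\eul^{D(x)}x^{-k}}{\sqrt{2\pi x^2D''(x)}}.
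\]
\end{corollary}

\begin{proof}
By~\eqref{eq:coeff}, the left-hand side equals $\eul^{D(x)}x^{-k}\sum_{i\ge0}Q_ix^i\,\pr{S_P=k-i}$. In setting (b) we have $p\mu=xD'(x)$ and $\sigma^2L^2p\sim x^2D''(x)$. So $\sqrt{2\pi x^2D''(x)}\,\pr{S_P=k-i}$ is uniformly bounded and tends to $1$ for each fixed $i$. Since $Q_ix^i\le Q_i\rho^i$ and $x\to\rho$, the claim follows by dominated convergence.
\end{proof}

\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
We have $z_n\to\rho$ because $z_nC'(z_n)\to\infty$. Apply Corollary~\ref{cor:exp} with $D=C$, $x=z_n$, $k=n$ and $Q(z)=G^{\ge2}(z,1)$. Here $Q(\rho)=R(\rho,\rho^m)$ is finite by~\eqref{eq:conv}.
\end{proof}

For the other two theorems we return to the abbreviations of Section~\ref{sec:saddle}.

\begin{proof}[Proof of Theorem~\ref{thm:I}]
It suffices to argue along subsequences on which $q$ converges. By Lemma~\ref{lem:I}, the limit $q_0$ lies in $[0,1)$, and also $\omega:=N/A(x)=qN/\tau\to q_0$.

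Take $D=A$ and write $R_{i,j}:=[z^iw^j]R(z,w)$. By~\eqref{eq:splitI} and~\eqref{eq:coeff},
\begin{equation}\label{eq:sum}
g_{n,N}=\sum_{i\ge0}\sum_{j=0}^NR_{i,j}\frac{[z^{M-i}]A(z)^{N-j}}{(N-j)!}
=\frac{A(x)^Nx^{-M}}{N!\,L\sqrt{2\pi\al N}}\sum_{i\ge0}\sum_{j=0}^NR_{i,j}\,x^i\,T_{i,j},
\end{equation}
where
\[
T_{i,j}:=\frac{N!}{(N-j)!\,A(x)^j}\cdot L\sqrt{2\pi\al N}\,\pr{S_{N-j}=M-i}.
\]
For fixed $i$ and $j$ the first factor tends to $q_0^j$, with $0^0=1$. Moreover, $M=\tau\mu$ by~\eqref{eq:q} and $\tau=N+\cO(1)$, so $M-i=(N-j)\mu+\cO(L)$. Thus Lemma~\ref{lem:LLT}(a) gives $T_{i,j}\to q_0^j$.

To dominate the sum, fix $q_1\in(q_0,1)$ and note that the first factor of $T_{i,j}$ is at most $\omega^j$. If $j\le N/2$, then Lemma~\ref{lem:LLT}(a) gives $T_{i,j}=\cO(\omega^j)$. If $j>N/2$, then we bound the probability by $1$ and use $L\le A(x)^s=(N/\omega)^s$ from~\eqref{eq:poly} to get $T_{i,j}=\cO(j^{s+1}\omega^{j-s})$. For large $n$ we have $N/2>s$ and $\omega\le(q_0+q_1)/2$, so in both ranges $T_{i,j}=\cO(q_1^j)$ uniformly.

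Since $R(\rho,q_1)<\infty$, dominated convergence shows that the last double sum in~\eqref{eq:sum} tends to $R(\rho,q_0)$. This is also the limit of $G^{\ge2}(\rho,y)=R(\rho,\rho^my)$, because $\rho^my=q+o(1)$. Therefore
\begin{equation}\label{eq:mainI}
g_{n,N}\sim G^{\ge2}(\rho,y)\cdot\frac{A(x)^Nx^{-M}}{N!\,L\sqrt{2\pi\al N}}.
\end{equation}

It remains to rewrite the fraction. The term $i=j=0$ of~\eqref{eq:sum} shows that it is asymptotic to $[z^M]A(z)^N/N!=[z^n]C(z)^N/N!$, which gives~\eqref{eq:CombI}. Next, $A(x)^Nx^{-M}=\tau^Nx^{-n}y^{-N}$, and $\tau^N/N!\sim\eul^\tau/\sqrt{2\pi N}$ by Stirling's formula and $\tau=N+\cO(1)$. So the fraction is also asymptotic to
\[
\frac{\eul^{\tau}}{2\pi\sqrt\al\,LN}\cdot x^{-n}y^{-N}.
\]
This gives~\eqref{eq:LLTI}, since $\tau=yC(x)$ and $yx^2C''(x)\sim\al(\al+1)L^2N$ by~\eqref{eq:D}. It gives~\eqref{eq:ExpI}, since $\al LN\sim\tau\mu=M\sim n$ and $\tau=N-c_m\rho^my/(1-\rho^my)+o(1)$.
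\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Put
\[
H(z,w):=\eul^{wC_{>m}(z)}G^{\ge2}_{>m}(z,w),\qquad \eta:=[z^M]H(z,1),\qquad \nu:=C_{>m}(x).
\]
By Lemma~\ref{lem:II} we have $\nu=a_nN+o(N)$ and $M=xC_{>m}'(x)+\cO(L)$. So Corollary~\ref{cor:exp} applies with $D=C_{>m}$ and $k=M$. Taking $Q(z)=G^{\ge2}_{>m}(z,1)$ and then $Q=1$, and using $C''_{>m}(x)\sim\rho^{-m}C''(x)$, we obtain
\begin{equation}\label{eq:eta}
\eta\sim G^{\ge2}_{>m}(\rho,1)\cdot\frac{\eul^{\nu}x^{-M}}{\sqrt{2\pi\rho^{-m}x^2C''(x)}}\sim G^{\ge2}_{>m}(\rho,1)\cdot[z^M]\eul^{C_{>m}(z)}.
\end{equation}
Let $b_\ell:=[w^\ell](1-w)^{-c_m}$, so that $b_\ell=0$ for $\ell<0$ and $b_\ell\sim\ell^{c_m-1}/\Gamma(c_m)$ as $\ell\to\infty$. Define a random variable $K$ by $\pr{K=j}=[z^Mw^j]H(z,w)/\eta$. Then~\eqref{eq:splitII} says that $g_{n,N}=\eta\cdot\ex{b_{N-K}}$. In view of~\eqref{eq:eta}, both formulas of the theorem follow from
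\begin{equation}\label{eq:goal}
\ex{b_{N-K}}\sim\frac{((1-a_n)N)^{c_m-1}}{\Gamma(c_m)}.
\end{equation}

We show that $K$ is concentrated around $\nu$. For large $n$ we have $\nu\le A(x)\le N$, and hence $x^2C''(x)=\cO(L^2A(x))=\cO(N^{2s+1})$ by~\eqref{eq:D} and~\eqref{eq:poly}. Let $t=\pm N^{-1/2}$. Since $H$ has non-negative coefficients, \eqref{eq:conv} and~\eqref{eq:eta} give
\[
\ex{\eul^{t(K-\nu)}}\le\eul^{-t\nu}\cdot\frac{x^{-M}H(x,\eul^t)}{\eta}=\cO\big(N^{s+1}\big)\cdot\eul^{\nu(\eul^t-1-t)}=\cO\big(N^{s+1}\big).
\]
By Markov's inequality, the event $|K-\nu|>N^{3/4}$ has probability $\cO(N^{s+1}\eul^{-N^{1/4}})$. As $b_{N-K}=\cO(N^{c_m})$ always, this event contributes $o(N^{c_m-1})$ to the expectation in~\eqref{eq:goal}. On its complement, $N-K\sim(1-a_n)N$ uniformly, because $\limsup a_n<1$. This proves~\eqref{eq:goal}.
\end{proof}

\section{Proofs}\label{sec:proofs}

Only Lemma~\ref{lem:LLT} is left. Let $\phi(\theta):=\ex{\eul^{\iu\theta X}}$.

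\subsection{Bounds for the Characteristic Function}

We use the Hausdorff--Young inequality~\cite[Ch.~XII, Thm.~2.3]{Zygmund} in the following form. If $s\ge2$, $1/r+1/s=1$ and $\sum_k|\xi_k|<\infty$, then
\begin{equation}\label{eq:HY}
\frac1{2\pi}\int_{-\pi}^{\pi}\Big|\sum_k\xi_k\eul^{\iu k\theta}\Big|^s\,d\theta\le\Big(\sum_k|\xi_k|^r\Big)^{s/r}.
\end{equation}

\begin{lemma}\label{lem:phi}
There is $\delta>0$ such that, for all large $L$,
\[
|\phi(\theta)|\le1-\delta\min\{1,L^2\theta^2\}\quad\text{for }|\theta|\le\pi,
\qquad\text{and}\qquad
\int_{-\pi}^{\pi}|\phi(\theta)|^s\,d\theta=\cO(1/L).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:D}, uniformly in $k\ge L$,
\[
\pr{X=k}\sim\frac1{\Gamma(\al)L}\cdot\frac{h(k)}{h(L)}\Big(\frac kL\Big)^{\al-1}\eul^{-k/L}.
\]
For such $k$ and large $L$ we have $h(k)/h(L)\ge L/(2k)$ by Theorem~\ref{thm:potter}, and $(k/L)^{\al-2}\ge(k/L)^{-2}\ge\eul^{-k/L}$. Hence $\pr{X=k}\ge\eul^{-2k/L}/(4\Gamma(\al)L)$. Compare this with the shifted geometric law
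\[
\pr{Z=k}:=(1-\eul^{-2/L})\,\eul^{-2(k-\lceil L\rceil)/L}\le\frac{2\eul^4}{L}\,\eul^{-2k/L},\qquad k\ge\lceil L\rceil.
\]
We find that $\pr{X=k}\ge\eps\,\pr{Z=k}$ for all $k$, with $\eps>0$ independent of $L$. Therefore
\[
|\phi(\theta)|\le1-\eps+\eps\,\big|\ex{\eul^{\iu\theta Z}}\big|=1-\eps+\eps\Big(1+\frac{\sin^2(\theta/2)}{\sinh^2(1/L)}\Big)^{-1/2}.
\]
The first claim follows, since $|\sin(\theta/2)|\ge|\theta|/\pi$ and $\sinh(1/L)\le2/L$.

For the second claim let $1/r+1/s=1$. The condition $\al s>1$ is equivalent to $r(\al-1)+1>0$. So Theorem~\ref{thm:karamata} applies to the sequence $(d_k\rho^k)^r\sim\gamma^rh(k)^rk^{r(\al-1)}$ and gives
\[
\sum_{k\ge0}\pr{X=k}^r=\frac1{D(x)^r}\sum_{k\ge0}(d_k\rho^k)^r\eul^{-rk/L}=\cO\bigg(\frac{h(L)^rL^{r(\al-1)+1}}{h(L)^rL^{r\al}}\bigg)=\cO\big(L^{1-r}\big).
\]
Now apply~\eqref{eq:HY} and note that $(1-r)s/r=-1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:LLT}}

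\begin{proof}
The characteristic function $\Phi$ of $W$ is $\phi^p$ in (a) and $\eul^{p(\phi-1)}$ in (b). In both settings $|\Phi|\le\eul^{-p(1-|\phi|)}$. Fourier inversion with the substitution $\theta=t/(L\sqrt p)$ gives
\begin{equation}\label{eq:inv}
2\pi L\sqrt p\cdot\pr{W=k}=\int_{|t|\le\pi L\sqrt p}\Phi(\theta)\,\eul^{-\iu k\theta}\,dt.
\end{equation}

Where $|t|>\sqrt p$, Lemma~\ref{lem:phi} gives $|\phi(\theta)|\le1-\delta$. In (a) this range therefore contributes at most
\[
L\sqrt p\;\eul^{-\delta(p-s)}\int_{-\pi}^\pi|\phi(\theta)|^s\,d\theta=\cO\big(\sqrt p\,\eul^{-\delta p}\big)=o(1).
\]
In (b) it contributes at most $2\pi L\sqrt p\,\eul^{-\delta p}$, which is $o(1)$ because $L\le p^s$ by~\eqref{eq:poly}. Where $|t|\le\sqrt p$, Lemma~\ref{lem:phi} gives $|\Phi(\theta)|\le\eul^{-\delta t^2}$. None of these bounds depends on $k$, so the first claim is proved.

Now let $L,p\to\infty$ and $k=p\mu+\cO(L)$, and fix $t$. Then $(p\mu-k)\theta\to0$. By Taylor's formula and~\eqref{eq:moments},
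\[
\phi(\theta)-1=\iu\mu\theta-\frac{\theta^2}2\ex{X^2}+\cO(p^{-3/2}),\qquad
\ln\phi(\theta)=\iu\mu\theta-\frac{\theta^2}2\mathrm{Var}(X)+\cO(p^{-3/2}).
\]
So in both settings the integrand in~\eqref{eq:inv} tends to $\eul^{-\sigma^2t^2/2}$. By dominated convergence on the range $|t|\le\sqrt p$, the integral tends to $\sqrt{2\pi}/\sigma$. This is the second claim.
\end{proof}

\appendix
\section{Appendix: Slowly Varying Functions}\label{sec:app}

Here $h$ is any measurable, eventually positive function with $h(\lambda t)\sim h(t)$ as $t\to\infty$ for every $\lambda>0$.

\begin{theorem}[{Potter's bounds, \cite[Thm.~1.5.6]{BGT}}]\label{thm:potter}
For all $\kappa>1$ and $\delta>0$ there is $t_0$ such that
\[
\kappa^{-1}(t'/t)^{-\delta}\le\frac{h(t')}{h(t)}\le\kappa\,(t'/t)^{\delta}\qquad\text{for all }t'\ge t\ge t_0.
\]
\end{theorem}

In particular $h(t)=t^{o(1)}$, and $h(t')\sim h(t)$ whenever $t'\sim t\to\infty$. For $f(t)=h(t)t^{\al+1}$, the choice $\delta=\al$ gives $f(t')/f(t)\ge\kappa^{-1}t'/t$ for $t'\ge t\ge t_0$. Since $\kappa>1$ is arbitrary,
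\begin{equation}\label{eq:inverse}
t,t'\to\infty\ \text{ and }\ f(t')\sim f(t)\qquad\text{imply}\qquad t'\sim t.
\end{equation}

\begin{theorem}[{Karamata, \cite[Prop.~1.5.8 and Thm.~1.7.1]{BGT}}]\label{thm:karamata}
Let $\beta>0$, and let $(\xi_k)_{k\ge0}$ be a non-negative sequence with $\xi_k\sim h(k)k^{\beta-1}$. Then
\[
\sum_{k\ge0}\xi_k\,\eul^{-k/L}\sim\Gamma(\beta)\,h(L)L^{\beta}\qquad\text{as }L\to\infty.
\]
\end{theorem}

\end{document}
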